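\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\HC}{\boldsymbol{\nabla}}
\newcommand{\pk}{\pi^{(k)}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A Hitchin connection for every family]{A Hitchin Connection for every family\\ of K\"ahler Structures, and its order}
\author{Claude}
\date{Autonomous unpublished manuscript}

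\begin{abstract}
We construct a natural Hitchin connection, given by differential operators, for every smooth family of K\"ahler structures on a compact prequantizable symplectic manifold. For compact manifolds this removes the three hypotheses in the theorem of Andersen and Rasmussen: the weakly restricted condition, the Fano type condition and the vanishing of the first Betti number. At level $k$ the connection has order at most $Ck$, for an explicit characteristic number $C$. It is unitary on the quantum spaces and has a local asymptotic expansion. We show that linear growth of the order cannot be avoided, and that under the hypotheses of Andersen and Rasmussen order two is possible only for weakly restricted families. Finally, for each $r\geq 2$ we give a family that has a flat Hitchin connection of order $r$ at all levels, and no Hitchin connection of lower order at large levels.
\end{abstract}

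\maketitle

\section{Introduction}

The purpose of this paper is to construct a Hitchin connection without any restriction on the family of complex structures. The connection was found by Hitchin \cite{H} and by Axelrod, Della Pietra and Witten \cite{ADW} for moduli spaces of flat connections. Andersen \cite{A} extended it to rigid families, and Andersen and Rasmussen \cite{AR} to weakly restricted families. Their result is a partial connection on the space of compatible complex structures. We obtain a connection in all directions, and we study what order the differential operators must have in the new ones.

We begin with the setting. Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2m$, and $(\cL,h,\nabla)$ is a prequantum line bundle, so that $\nabla$ has curvature $-i\omega$. A manifold $\T$ parametrizes a smooth family $J$ of complex structures, each of which makes $M_\sigma=(M,\omega,J_\sigma)$ K\"ahler. For $V\in T_\sigma\T$, the component of the variation $V[J]$ in $\Omega^{0,1}(M_\sigma,T'M_\sigma)$ is written
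\[
V[J]'=G(V)\cdot\omega,\qquad G(V)\in C^\infty(M,S^2T'M_\sigma).
\]
The family is \emph{rigid} when $G(V)$ is always holomorphic. The weaker condition of \cite{AR} is the following.

\begin{definition}
A vector $V\in T_\sigma\T$ is \emph{weakly restricted} if
\begin{equation}\label{eq:wr}
G_\beta\cdot\omega=V[J]'+\delbar\beta
\end{equation}
for some $G_\beta\in H^0(M_\sigma,S^2T'M_\sigma)$ and $\beta\in C^\infty(M,T'M_\sigma)$. The family is \emph{weakly restricted} if \eqref{eq:wr} is solved by smooth one-forms $G_\beta$ and $\beta$ on $\T$.
\end{definition}

The quantum space at level $k\geq1$ is $H^{(k)}_\sigma=H^0(M_\sigma,\cL^k)$. We call $k$ \emph{admissible} if the dimension of this space is independent of $\sigma$. The quantum spaces then form a smooth subbundle $H^{(k)}$ of $\T\times C^\infty(M,\cL^k)$, which is a standing assumption in \cite{AR}. By Lemma \ref{lem:k0} below, there is a $k_0$ depending only on $(M,\omega)$ such that every $k\geq k_0$ is admissible for every family. Let $\nabla^T$ be the trivial connection in $\T\times C^\infty(M,\cL^k)$.

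\begin{definition}[Hitchin connection]
A \emph{Hitchin connection of order at most $r$} is a connection
\[
\HC_V=\nabla^T_V+u(V)
\]
that preserves $H^{(k)}$, where $u$ is a one-form on $\T$ with values in differential operators of order at most $r$ on $\cL^k$, with coefficients smooth on $\T\times M$.
\end{definition}

The main theorem of \cite{AR} gives a Hitchin connection of order at most two, for $2k+n\neq0$, under three hypotheses: the family is weakly restricted, $b_1(M)=0$, and the Fano type condition
\begin{equation}\label{eq:fano}
c_1(M,\omega)=n\left[\frac{\omega}{2\pi}\right]\in H^2(M,\bR),\qquad n\in\Z,
\end{equation}
holds. Our main theorem needs none of them. To state it, put
\begin{equation}\label{eq:C}
C=\int_M c_1(\cL)\Big(\tfrac{m^2+m+4}{2}\,c_1(\cL)-c_1(M,\omega)\Big)^{m-1}.
\end{equation}

\begin{theorem}[Hitchin connection for arbitrary families]\label{thm:main}
Let $J$ be any smooth family of K\"ahler structures on $(M,\omega)$, and let $k$ be admissible.
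\begin{enumerate}
\item There is a Hitchin connection $\nabla^T+u$ of order at most $Ck$ whose restriction to $H^{(k)}$ is unitary for the $L^2$ inner product. It is natural: $u(V)$ depends only on $J_\sigma$ and $V[J]$, and it does so equivariantly for all automorphisms of $(\cL,h,\nabla)$ covering symplectomorphisms of $M$.
\item Every partial Hitchin connection of order at most $r$, defined along a subbundle of $T\T$, extends to a Hitchin connection of order at most $\max(r,Ck)$.
\end{enumerate}
\end{theorem}

Part (2) applies in particular to the partial connection of \cite{AR}. The operator in part (1) is built from global data, but on quantum states it is given by a local formula to all orders in $1/k$. Below, $\nabla^p$ is the $p$-fold covariant derivative of type $(1,0)$ and $\delta$ is the divergence.

\begin{theorem}[Local expansion]\label{thm:local}
There are operators $u_j(V)=\sum_{p\leq j+2}U_{j,p}\cdot\nabla^p$, $j\geq0$, with the following properties. The tensors $U_{j,p}$ are independent of $k$, and are universal contractions of covariant derivatives of $G(V)$ and of the curvature of $M_\sigma$. For all $r\geq2$ and all large $k$, the connection of Theorem \ref{thm:main}(1) satisfies
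\[
\Big\|u(V)s-\sum_{j=0}^{r-2}k^{-j-1}u_j(V)s\Big\|\leq c_r\,k^{-(r-1)/2}\|s\|,\qquad s\in H^{(k)}_\sigma,
\]
in the $L^2$ norm, locally uniformly in $(\sigma,V)$. The first operator is
\[
u_0(V)=\tfrac14\big(G(V)\cdot\nabla^2-\delta\delta G(V)\big).
\]
\end{theorem}

The principal symbol $G(V)/4k$ of the first term agrees, to leading order in $k$, with the symbol $G(V)/(4k+2n)$ of the connection for rigid families.

The growth of the order in Theorem \ref{thm:main} cannot be avoided. For $V\in T_\sigma\T$, let $\ord_k(V)$ be the least order of a differential operator $u$ such that $V[s]+us$ is holomorphic on $M_\sigma$ for every local section $s$ of $H^{(k)}$. Any Hitchin connection has order at least $\ord_k(V)$.

\begin{theorem}[Lower bounds for the order]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Assume \eqref{eq:fano}. If there is a Hitchin connection of order at most two at some level $k\geq 2k_0$, then the family is weakly restricted.
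\item Let $V\in T_\sigma\T$, and assume one of the following:
\begin{enumerate}
\item $H^0(M_\sigma,S^pT'M_\sigma)=0$ for all $p\geq2$, and the Kodaira--Spencer class of $V$ is non-zero;
\item \eqref{eq:fano} holds with $n\leq0$, and $V$ is not weakly restricted.
\end{enumerate}
Then $\liminf_{k\to\infty}\ord_k(V)/k\geq1/m$.
\item Let $M$ be a surface of genus $\mathsf g\geq2$, so that $C=\deg\cL$. If the Kodaira--Spencer class of $V$ is non-zero and $Ck\geq2\mathsf g-1$, then
\[
Ck-\mathsf g+1\leq\ord_k(V)\leq Ck .
\]
\end{enumerate}
\end{theorem}

Part (1) is the converse of the theorem of \cite{AR}. Part (3) shows that for $m=1$ the bound in Theorem \ref{thm:main} is sharp up to an additive constant. In view of part (2b), one might expect that the minimal order is always either at most two or unbounded. This is false.

\begin{theorem}[Every finite order occurs]\label{thm:ex}
For every $r\geq2$ there is a compact prequantized symplectic manifold with $b_1(M)=0$, and a smooth family of K\"ahler structures on it, such that
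\begin{enumerate}
\item for every $k\geq1$ there is a flat Hitchin connection of order at most $r$;
\item for $k\geq rk_0$ there is no Hitchin connection of order less than $r$ over any non-empty open subset of $\T$.
\end{enumerate}
\end{theorem}

Let us place these results among earlier work. For rigid families, Andersen, Gammelgaard and Lauridsen \cite{AGL} removed \eqref{eq:fano} by metaplectic correction. Van Geemen and de Jong \cite{vGdJ}, following Welters \cite{W}, gave a cohomological criterion for the existence of a heat operator. It has been applied in positive characteristic \cite{BBMP} and to parabolic bundles \cite{BMW,O}; see also \cite{AH} for genus zero. All these connections have order two. Heat operators of higher order are raised as a possibility in \cite{BBMP}, where it is noted that they give nothing new for the moduli spaces treated there. We know of no earlier family for which they exist and are needed, as in Theorem \ref{thm:ex}.

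On $H^{(k)}$, the connection of Theorem \ref{thm:main}(1) is the one defined by $L^2$ projection, which is studied in \cite{GM,FU,Ch}. De \cite{De} treated the Hitchin connection as a perturbation of it and expanded the projection asymptotically. As far as we recall, general families are also discussed in Rasmussen's thesis \cite{R}, which we have not been able to consult. The authors of \cite{AR} ask for a connection given by differential operators, as opposed to the $L^2$ connection. Theorem \ref{thm:main} shows that the $L^2$ connection itself is induced by one. The underlying device is the classical Wronskian construction, by which a linear map on a finite dimensional space of analytic functions is represented by a differential operator (compare \cite{KMO}). We make it global and natural, with a bound on the order that is uniform over all complex structures. Theorem \ref{thm:local} rests on the spectral gap of the Kodaira Laplacian, as does the theory of the Bergman kernel \cite{MM}.

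The results have some limits. We do not claim projective flatness in Theorem \ref{thm:main}, and the no-go theorem of \cite{GM} excludes it in general. The theorem of \cite{AR} also allows non-compact $M$, for which we only have the weaker statement in Remark \ref{rem:noncompact}. We do not know whether examples as in Theorem \ref{thm:ex} with $r\geq3$ can satisfy \eqref{eq:fano}; by Theorem \ref{thm:lower} and \cite{AR}, one should look for them among Fano manifolds.

Sections \ref{sec:quant} and \ref{sec:fam} contain the preliminaries. Theorems \ref{thm:main} and \ref{thm:local} are proved in Section \ref{sec:hc}, and Theorem \ref{thm:lower} in Section \ref{sec:nogo}. The examples are given in Section \ref{sec:ex}.

\section{Quantization}\label{sec:quant}

In this section we consider a single compatible complex structure and collect what we need about holomorphic sections.

\subsection{K\"ahler Quantization}

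In holomorphic coordinates we write $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$, and repeated indices are summed. The symbol $\nabla$ also denotes the Levi-Civita connection and the induced connections on tensor products. Our curvature conventions are
\[
[\nabla_a,\nabla_{\bar b}]s=kg_{a\bar b}s,\qquad
[\nabla_a,\nabla_{\bar b}]X^c=R_{a\bar bd}^cX^d,\qquad
\Ric_{d\bar b}=R^a_{a\bar bd},
\]
for sections $s$ of $\cL^k$ and $X$ of $T'M$. The holomorphic structure of $\cL^k$ is $\delbar=\nabla^{0,1}$. By Kodaira's embedding theorem, $M$ is projective and $\cL$ is ample.

Since all curvatures have type $(1,1)$, the tensor $\nabla^ps=(\nabla_{a_1}\cdots\nabla_{a_p}s)$ is symmetric. For a finite sum $P=\sum_pP_p$ with $P_p\in\Omega^{0,q}(M,S^pT'M)$, we put
\[
\widehat Ps=\sum_pP_p\cdot\nabla^ps,\qquad
(\delta P_p)^{a_2\dots a_p}=\nabla_aP_p^{aa_2\dots a_p}.
\]
The \emph{degree} of $P$ is the largest $p$ with $P_p\neq0$.

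\begin{lemma}\label{lem:commute}
Let $s$ be a local holomorphic section of $\cL^k$. Then
\begin{equation}\label{eq:commute}
\begin{split}
\nabla_{\bar b}\nabla_{a_1}\cdots\nabla_{a_p}s={}&-k\sum_ig_{a_i\bar b}\,(\nabla^{p-1}s)_{a_1\dots\hat a_i\dots a_p}\\
&+\sum_{i<j}R^c_{a_i\bar ba_j}(\nabla^{p-1}s)_{c\,a_1\dots\hat a_i\dots\hat a_j\dots a_p}+\cdots,
\end{split}
\end{equation}
where the omitted terms are universal contractions of $\nabla^lR\otimes\nabla^{p-1-l}s$ with $l\geq1$, and their coefficients are independent of $k$. If $s$ is a global holomorphic section, then
\begin{equation}\label{eq:bernstein}
\|\nabla^ps\|\leq c\,k^{p/2}\|s\|,
\end{equation}
where $c$ depends only on $m$, $p$ and bounds for finitely many derivatives of $R$.
\end{lemma}

\begin{proof}
Commuting the first two derivatives turns the left hand side of \eqref{eq:commute} into
\[
\nabla_{a_1}\nabla_{\bar b}(\nabla^{p-1}s)_{a_2\dots a_p}-kg_{a_1\bar b}(\nabla^{p-1}s)_{a_2\dots a_p}
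+\sum_{j\geq2}R^c_{a_1\bar ba_j}(\nabla^{p-1}s)_{c\,a_2\dots\hat a_j\dots a_p}.
\]
As $g$ is parallel and $\nabla_{\bar b}s=0$, formula \eqref{eq:commute} follows by induction. Integration by parts then gives
\begin{align*}
\|\nabla^ps\|^2&=-\langle g^{a\bar b}\nabla_{\bar b}\nabla_a\nabla^{p-1}s,\nabla^{p-1}s\rangle\\
&\leq c\Big(k\|\nabla^{p-1}s\|+\sum_{l<p}\|\nabla^ls\|\Big)\|\nabla^{p-1}s\|,
\end{align*}
and a second induction proves \eqref{eq:bernstein}.
\end{proof}

\subsection{Jets of Holomorphic Sections}

Let $j_k$ be the largest $r$ such that $H^0(M,\cL^k)$ surjects onto the $r$-jets of $\cL^k$ at some point. Surjectivity then holds outside a proper analytic subset.

\begin{lemma}\label{lem:k0}
There is a $k_0$, depending only on $(M,\omega)$, such that for all $k\geq k_0$ the dimension of $H^0(M,\cL^k)$ is the same for all compatible complex structures, and $j_k\geq\lfloor k/k_0\rfloor$. Moreover $\liminf_k j_k/k\geq1/m$.
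\end{lemma}

\begin{proof}
By Riemann--Roch, the polynomial $\chi(\cL^k)$ depends only on $(M,\omega)$. Matsusaka's big theorem \cite[\S10.2]{L} gives a $k_1$, depending only on this polynomial, such that $\cL^k$ is very ample for $k\geq k_1$. Hence all the pairs $(M,\cL^{k_1})$ occur in one Hilbert scheme of $\bP^{2m+1}$. This scheme is of finite type, so there is a single $l\geq1$ such that $\cL^{lk_1}\otimes K_M^{-1}$ is ample for all of them. Put $k_0=lk_1$. For $k\geq k_0$, Kodaira vanishing gives $h^0(\cL^k)=\chi(\cL^k)$. Also $\cL^k$ is a product of $\lfloor k/k_0\rfloor$ very ample bundles, so it generates jets of that order.

The order of the jets generated by $\cL^k$ at a point $x$, divided by $k$, converges to the Seshadri constant of $\cL$ at $x$ \cite[Theorem 5.1.17]{L}. At a very general point this constant is at least $1/m$, by Ein, K\"uchle and Lazarsfeld \cite{EKL}. This proves the last claim.
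\end{proof}

In the other direction, we need to know which jets determine a section.

\begin{lemma}\label{lem:vanish}
A non-zero $s\in H^0(M,\cL^k)$ vanishes to order at most $Ck$ at every point $x\in M$.
\end{lemma}

\begin{proof}
The theorem of Angehrn and Siu \cite{AS} says that $K_M\otimes\cL^l$ is globally generated for $l\geq(m^2+m+2)/2$. Therefore $A=K_M\otimes\cL^{(m^2+m+4)/2}$ is globally generated and ample, and it defines a finite morphism. So the divisors in $|A|$ through $x$ have a finite base locus, and $m-1$ general ones meet $D=\operatorname{div}(s)$ in a finite set. All the local intersection numbers are non-negative, and the one at $x$ is at least $\operatorname{mult}_xD$ \cite[Corollary 12.4]{F}. Hence $\operatorname{mult}_xD\leq D\cdot A^{m-1}=Ck$.
\end{proof}

\section{Families of K\"ahler Structures}\label{sec:fam}

We now let the complex structure vary.

\subsection{Smooth Families}

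Let $k$ be admissible. The quantum spaces are the kernels of a smooth family of elliptic operators and have constant dimension, so $H^{(k)}$ has local frames that are smooth on $\T\times M$. In particular the orthogonal projection $\pk_\sigma$ onto $H^{(k)}_\sigma$ is smooth in $\sigma$.

Put $\mu(V)=\frac i2V[J]'$. Since $\omega_{d\bar b}=ig_{d\bar b}$, we have
\begin{equation}\label{eq:mu}
\mu(V)^c_{\bar b}=-\tfrac12G(V)^{cd}g_{d\bar b}.
\end{equation}
Up to a non-zero constant, the Dolbeault class of $\mu(V)$ is the Kodaira--Spencer class of $V$. A local section $s$ of $H^{(k)}$ satisfies $\nabla s+i\nabla s\circ J=0$. Differentiating along $V$ gives
\begin{equation}\label{eq:var}
\delbar\,V[s]=-\mu(V)\cdot\nabla s .
\end{equation}

\subsection{Families of Polarized Manifolds}

Our examples come from complex geometry. The following standard form of Moser's argument puts them in the setting of the introduction.

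\begin{lemma}\label{lem:moser}
Let $\mathcal M\to\T$ be a proper holomorphic submersion onto a ball. Let $\cL\to\mathcal M$ be a Hermitian holomorphic line bundle with curvature $-i\Omega$, where $\Omega$ is K\"ahler on the fibres. Then $(\mathcal M,\cL)$ has a smooth trivialization over $\T$ in which the metric of $\cL$, and the restrictions to the fibres of its connection and of $\Omega$, are constant.
\end{lemma}

\begin{proof}
Lift each vector field $V$ on $\T$ to the field $V^\sharp$ that is $\Omega$-orthogonal to the fibres, and lift $V^\sharp$ horizontally to the unit circle bundle of $\cL$. The Lie derivative of the connection form along this lift is a constant multiple of $i_{V^\sharp}\Omega$, which vanishes on the fibres. So parallel transport identifies the restrictions of $\cL$ to the fibres as Hermitian bundles with connection. Transport along the radii of $\T$ gives the trivialization.
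\end{proof}

In this trivialization, $\nabla^T_V$ is a first order operator on $\cL^k\to\mathcal M$ whose symbol is a vector field lifting $V$. Two such operators differ by a first order operator along the fibres. For $r\geq1$, we may therefore use any of them, even locally, to test whether a connection has order at most $r$.

\section{The Hitchin Connection}\label{sec:hc}

As in \cite{A,AR}, the construction amounts to solving one equation. By \eqref{eq:var}, the section $V[s]+u(V)s$ is holomorphic on $M_\sigma$ for all local sections $s$ of $H^{(k)}$ exactly when
\begin{equation}\label{eq:H}
\delbar\big(u(V)s\big)=\mu(V)\cdot\nabla s\qquad\text{for all }s\in H^{(k)}_\sigma .
\end{equation}
The known solutions satisfy \eqref{eq:H} for all \emph{local} holomorphic sections $s$. We use the fact that only the global ones matter.

\subsection{The General Case}

The next proposition replaces any linear map on the quantum space by a differential operator.

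\begin{proposition}\label{prop:op}
For each linear map $B\colon H^{(k)}_\sigma\to C^\infty(M,\cL^k)$ there is a differential operator $\Op(B)$ of order at most $Ck$ that agrees with $B$ on $H^{(k)}_\sigma$. It is linear in $B$, it is smooth in $\sigma$ if $B$ is, and it is equivariant under automorphisms of $(\cL,h,\nabla)$ covering symplectomorphisms.
\end{proposition}

\begin{proof}
Consider the Hermitian vector bundle and the differential operator
\[
E=\bigoplus_{p=0}^{Ck}S^pT'M_\sigma^*\otimes\cL^k,\qquad
\mathcal Js=(s,\nabla^1s,\dots,\nabla^{Ck}s).
\]
Let $\ev_x\colon H^{(k)}_\sigma\to E_x$ be the map $s\mapsto(\mathcal Js)(x)$. A holomorphic section in its kernel vanishes to order greater than $Ck$ at $x$. By Lemma \ref{lem:vanish}, $\ev_x$ is therefore injective for every $x$ and $\sigma$. Its left inverse
\[
\Lambda_x=(\ev_x^*\ev_x)^{-1}\ev_x^*\colon E_x\to H^{(k)}_\sigma
\]
is thus smooth on $\T\times M$. The formula $\xi\mapsto(B\Lambda_x\xi)(x)$, $\xi\in E_x$, defines a smooth bundle map $E\to\cL^k$. Let $\Op(B)$ be its composition with $\mathcal J$, that is,
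\[
(\Op(B)s)(x)=\Big(B\Lambda_x\big((\mathcal Js)(x)\big)\Big)(x),\qquad s\in C^\infty(M,\cL^k).
\]
This is a differential operator of order at most $Ck$. For $s\in H^{(k)}_\sigma$ we have $\Lambda_x((\mathcal Js)(x))=s$, so $\Op(B)s=Bs$. No choices were made, which gives the equivariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be any one-form on $\T$ with values in differential operators of order at most $r$. For a local section $s$ of $H^{(k)}$, put
\[
B(V)s=-(1-\pk)\big(V[s]+v(V)s\big).
\]
As $(1-\pk)s=0$, this expression is linear over $C^\infty(\T)$ in $s$. It therefore defines linear maps $B(V)\colon H^{(k)}_\sigma\to C^\infty(M,\cL^k)$, which are smooth in $\sigma$ and linear in $V$. Set
\[
u(V)=v(V)+\Op(B(V)).
\]
On sections of $H^{(k)}$, Proposition \ref{prop:op} gives
\begin{equation}\label{eq:proj}
V[s]+u(V)s=\pk\big(V[s]+v(V)s\big).
\end{equation}
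So $\nabla^T+u$ is a Hitchin connection of order at most $\max(r,Ck)$.

If $v(V)$ already solves \eqref{eq:H} for some $V\in T_\sigma\T$, then $B(V)=0$ and $u(V)=v(V)$. For part (2) it is therefore enough to extend the given partial one-form to a one-form $v$, using a projection of $T\T$ onto the subbundle.

For part (1), take $v=0$. By \eqref{eq:proj} the induced connection is $\pk\nabla^T$, which is unitary. By \eqref{eq:var}, $B(V)s$ is the unique solution $y$ of $\delbar y=\mu(V)\cdot\nabla s$ that is orthogonal to $H^{(k)}_\sigma$. Hence $B(V)$ depends only on $J_\sigma$ and $V[J]$, and it does so equivariantly. The same follows for $u(V)=\Op(B(V))$.
\end{proof}

\begin{remark}\label{rem:noncompact}
Suppose that $M$ is connected but not compact, and that $H^{(k)}$ has finite rank and smooth local frames. Then there is a Hitchin connection of locally finite order. To see this, choose a connection $D$ in $H^{(k)}$ and put $B(V)s=D_Vs-V[s]$. By the identity theorem, each $(\sigma,x)$ has a neighbourhood on which the jets of some finite order are injective on the quantum space. There the formula above defines $\Op(B(V))$. A partition of unity on $\T\times M$ patches these operators to an operator $u(V)$ that equals $B(V)$ on $H^{(k)}$.
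\end{remark}

\subsection{The Local Expansion}

Let $\square=\delbar\delbar^*+\delbar^*\delbar$ act on $\Omega^{0,1}(M_\sigma,\cL^k)$. Here $\delbar^*\alpha=-g^{a\bar b}\nabla_a\alpha_{\bar b}$, and the Bochner--Kodaira formula reads
\begin{equation}\label{eq:BK}
\square\alpha=-g^{a\bar b}\nabla_a\nabla_{\bar b}\alpha+k\alpha+\Ric(\alpha).
\end{equation}
We first compute how $\square$ acts on forms $\widehat Ps$. On $\mathcal S=\bigoplus_p\Omega^{0,1}(M_\sigma,S^pT'M_\sigma)$, define an operator $\mathsf A$ by
\[
\mathsf AP_p=(p+1)P_p+p\,\delta P_p .
\]
It is triangular for the degree, with non-zero scalars on the diagonal. So it is invertible, and $\mathsf A^{-1}P_p$ is a universal linear combination of $P_p,\delta P_p,\dots,\delta^pP_p$.

\begin{lemma}\label{lem:box}
There is a universal differential operator $\mathsf B$ on $\mathcal S$, which is independent of $k$ and raises the degree by at most one, such that
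\[
\square(\widehat Ps)=k\,\widehat{\mathsf AP}s+\widehat{\mathsf BP}s
\]
for all $P\in\mathcal S$ and all holomorphic sections $s$ of $\cL^k$.
\end{lemma}

\begin{proof}
Let $P=P_p$ and $\alpha=\widehat Ps$. By \eqref{eq:commute},
\[
\nabla_{\bar b}\alpha_{\bar c}=-kp\,g_{d\bar b}P_{\bar c}^{da_2\dots a_p}(\nabla^{p-1}s)_{a_2\dots a_p}+\sum_{l\leq p}(Q_l)_{\bar b\bar c}\cdot\nabla^ls,
\]
where the $Q_l$ are universal expressions in $P$ and $R$ that do not involve $k$. Apply $-g^{a\bar b}\nabla_a$. The first term gives $kp\,(P\cdot\nabla^ps+\delta P\cdot\nabla^{p-1}s)$. The sum gives terms of degree at most $p+1$. Their coefficients are independent of $k$, because only a derivative of type $(1,0)$ is applied. The claim now follows from \eqref{eq:BK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Define
\[
P^{(0)}=\mathsf A^{-1}\mu(V),\qquad P^{(j+1)}=-\mathsf A^{-1}\mathsf BP^{(j)},\qquad u_j(V)=\delbar^*\circ\widehat{P^{(j)}}.
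\]
Then $P^{(j)}$ has degree at most $j+1$, so $u_j(V)$ has the stated form. We have $P^{(0)}=\frac12(\mu(V)-\delta\mu(V))$. Writing $G=G(V)$ and using \eqref{eq:mu}, we get
\[
u_0(V)s=\tfrac14\nabla_d\big(G^{cd}\nabla_cs-(\delta G)^ds\big)=\tfrac14\big(G\cdot\nabla^2s-(\delta\delta G)s\big).
\]

Let $\alpha=\sum_{j=0}^{r-2}k^{-j-1}\widehat{P^{(j)}}s$ and $Q=\mathsf BP^{(r-2)}$, so that $Q$ has degree at most $r$. By Lemma \ref{lem:box}, the sum for $\square\alpha$ telescopes to
\[
\square\alpha=\mu(V)\cdot\nabla s+k^{1-r}\widehat Qs .
\]
For large $k$, formula \eqref{eq:BK} gives $\square\geq k/2$, and hence $\|\delbar^*\square^{-1}\|\leq(2/k)^{1/2}$. The section $u(V)s$ solves \eqref{eq:H} and is orthogonal to $H^{(k)}_\sigma$, so $u(V)s=\delbar^*\square^{-1}(\mu(V)\cdot\nabla s)$. Therefore
\[
u(V)s-\delbar^*\alpha=-k^{1-r}\,\delbar^*\square^{-1}\widehat Qs .
\]
By \eqref{eq:bernstein}, the norm of the right hand side is at most $c_rk^{1-r}k^{-1/2}k^{r/2}\|s\|$, as required. All constants are controlled by finitely many derivatives of $R$ and $G(V)$, so they are locally uniform.
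\end{proof}

\section{No-go theorems for connections of low order}\label{sec:nogo}

In this section we show that a solution of \eqref{eq:H} of low order must be a local solution, and we deduce Theorem \ref{thm:lower}. We fix $\sigma$ and $V\in T_\sigma\T$.

Let $\cD^r$ be the holomorphic vector bundle of holomorphic differential operators of order at most $r$ on $\cL^k$. In holomorphic coordinates and a holomorphic frame, an operator $u$ of order at most $r$ with smooth coefficients has the form $\sum a_{IJ}\partial^I\delbar^J$. Its \emph{holomorphic part} $u^h=\sum a_{I0}\partial^I$ is the unique smooth section of $\cD^r$ that agrees with $u$ on local holomorphic sections. For such sections, $\delbar(us)=(\delbar u^h)s$. Every smooth section of $\cD^r$ equals $\widehat P$ for a unique $P$ of degree at most $r$.

\begin{lemma}\label{lem:locality}
Let $1\leq r\leq j_k$. An operator $u$ of order at most $r$ solves \eqref{eq:H} if and only if
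\begin{equation}\label{eq:loc}
\delbar u^h=\widehat{\mu(V)}\quad\text{in }\Omega^{0,1}(M_\sigma,\cD^r).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:H} says that $\delbar u^h-\widehat{\mu(V)}$ annihilates the $r$-jets of all global holomorphic sections. These fill the fibres of the jet bundle over a dense set, so the claim follows by continuity.
\end{proof}

For $r=2$, equation \eqref{eq:loc} is the Dolbeault form of the condition for a heat operator in \cite{W,vGdJ}.

\subsection{Connections of Order Two}

The next proof reverses the computation of \cite{A,AR}.

\begin{proposition}\label{prop:two}
Assume \eqref{eq:fano}. If \eqref{eq:loc} has a solution of order at most two, then $V$ is weakly restricted.
\end{proposition}

\begin{proof}
Write $u^h=\nabla_aP^{ac}\nabla_c+X^c\nabla_c+f_0$, with $P$ symmetric. The second order part of \eqref{eq:loc} says that $P$ is holomorphic. For holomorphic $s$, commuting derivatives then gives
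\[
\nabla_{\bar b}\nabla_a(P^{ac}\nabla_cs)=-(2kg_{a\bar b}+\Ric_{a\bar b})P^{ac}\nabla_cs-kg_{c\bar b}(\delta P)^cs .
\]
By \eqref{eq:fano}, there is a unique function $f$ of mean zero with $\Ric_{a\bar b}=ng_{a\bar b}+\partial_a\partial_{\bar b}f$. The first order part of \eqref{eq:loc} is therefore
\[
\mu(V)^c_{\bar b}=-(2k+n)g_{a\bar b}P^{ac}+\partial_{\bar b}\big(X^c-P^{ac}\partial_af\big).
\]
Multiplying by $-2i$, we obtain \eqref{eq:wr} with
\begin{equation}\label{eq:Gbeta}
G_\beta=2(2k+n)P,\qquad\beta=2i(X-P\cdot\partial f).\qedhere
\end{equation}
\end{proof}

\subsection{Linear Growth of the Order}

When the first Chern class vanishes, there may be holomorphic symmetric tensors of high degree. They cannot occur as symbols of solutions.

\begin{lemma}\label{lem:CY}
If $c_1(M,\omega)=0$ in $H^2(M,\bR)$, then every solution $u^h$ of \eqref{eq:loc} has order at most two.
\end{lemma}

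\begin{proof}
By Yau's theorem \cite{Y}, the class of $\omega$ contains a Ricci flat K\"ahler form $\omega'$, and $\cL$ has a Hermitian metric with curvature $-i\omega'$. In this proof $g$, $R$ and $\nabla$ refer to these metrics. All we use about the right hand side of \eqref{eq:loc} is that it has order at most one.

Suppose that $u^h=\widehat P$, where $P$ has degree $p\geq3$. The part of \eqref{eq:loc} of order $p$ says that $P_p$ is holomorphic. By Bochner's theorem it is then parallel. Hence
\[
0=[\nabla_a,\nabla_{\bar b}]P_p^{ac_2\dots c_p}=\sum_{i\geq2}R^{c_i}_{a\bar bd}P_p^{adc_2\dots\hat c_i\dots c_p},
\]
where the term from the first index vanishes because $\Ric=0$. This identity says that the displayed curvature term in \eqref{eq:commute} vanishes when contracted with $P_p$. Since $p-1\geq2$, the part of \eqref{eq:loc} of order $p-1$ is
\[
\partial_{\bar b}P_{p-1}^{c_2\dots c_p}=kp\,g_{a\bar b}P_p^{ac_2\dots c_p}.
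\]
The right hand side is parallel, so it lies in the kernel of $\delbar^*$. It is also $\delbar$-exact, so it vanishes. Thus $P_p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(1) By Lemma \ref{lem:k0} we have $j_k\geq2$ for every $\sigma$. So Lemma \ref{lem:locality} and Proposition \ref{prop:two} apply to each $u(V)$. The tensors \eqref{eq:Gbeta} are smooth in $\sigma$ and linear in $V$.

(2) We claim that
\begin{equation}\label{eq:ordj}
\ord_k(V)>j_k\qquad\text{whenever }j_k\geq1 .
\end{equation}
If not, Lemma \ref{lem:locality} gives a solution $u^h$ of \eqref{eq:loc}. If its order $p$ is at least two, then its principal symbol is a non-zero holomorphic section of $S^pT'M_\sigma$. In case (a) the order is therefore at most one. The first order part of \eqref{eq:loc} then says that $\mu(V)$ is $\delbar$-exact, contrary to assumption.

Consider case (b) with $n<0$. Then $M_\sigma$ has a K\"ahler--Einstein metric of negative Ricci curvature, and $H^0(M_\sigma,S^pT'M_\sigma)=0$ for all $p\geq1$ \cite{K}. The Kodaira--Spencer class is non-zero, since $V$ is not weakly restricted, so we are in case (a). In case (b) with $n=0$, Lemma \ref{lem:CY} and Proposition \ref{prop:two} show that $V$ is weakly restricted, which is again a contradiction. This proves \eqref{eq:ordj}, and Lemma \ref{lem:k0} gives the assertion.

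(3) By Riemann--Roch, $k$ is admissible and $h^0(\cL^k)=Ck-\mathsf g+1\geq2$. The Wronskian of a basis is not identically zero, so $j_k=Ck-\mathsf g\geq1$. As $T'M_\sigma$ has negative degree, case (a) applies, and \eqref{eq:ordj} gives the lower bound. The upper bound is Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

We first give families that satisfy the topological hypotheses of \cite{AR} and need linear order. We then construct the families of Theorem \ref{thm:ex}.

\subsection{Hypersurfaces}

Consider a family of smooth hypersurfaces of degree $d\geq3$ in $\bP^{m+1}$, $m\geq2$, over a ball, with $\cL=\cO(1)$. By Lemma \ref{lem:moser} it is a family of K\"ahler structures on a fixed symplectic manifold. This manifold is simply connected and satisfies \eqref{eq:fano} with $n=m+2-d$. H\"oring, Liu and Shao \cite{HLS} proved that such a hypersurface has $H^0(S^pT'M_\sigma)=0$ for all $p\geq1$. So the weakly restricted directions are exactly those with zero Kodaira--Spencer class. Theorem \ref{thm:main} gives a Hitchin connection in all the other directions as well, and by Theorem \ref{thm:lower}(2a) its order has the least possible rate of growth.

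\subsection{Flat Connections of Any Given Order}

Fix $r\geq2$ and let $\Gamma=(\Z+i\Z)^r$. For $\nu=a+ib\in\Z+i\Z$ and $x\in\bC$, put
\[
e_\nu(x)=(-1)^{ab}\exp\big(\pi x\bar\nu+\tfrac\pi2|\nu|^2\big).
\]
This is a factor of automorphy for a line bundle of degree one on $\bC/(\Z+i\Z)$. It satisfies $|e_\nu(x)|^2=\exp(\pi|x+\nu|^2-\pi|x|^2)$ and $e_{-\nu}(-x)=e_\nu(x)$.

Let $\widetilde X=\bC^r\times\bP^1\times\bP^1$, with affine coordinates $(z,y,w)$. We write sections of $\cO(k,k)$ as functions of these coordinates. For $t\in\bC^r$ and $\lambda\in\Gamma$, put $t\cdot\bar\lambda=\sum_jt_j\bar\lambda_j$ and
\[
(\gamma_\lambda f)(z,y,w)=\Big(\prod_{j=1}^re_{\lambda_j}(z_j)^{-k}\Big)\,
f\Big(z+\lambda,\ y+t\cdot\bar\lambda,\ w\prod_{j=1}^re_{\lambda_j}(z_j)^{-j}\Big).
\]
This defines an action of $\Gamma$ on $\widetilde X$ and on $\cO(k,k)$, holomorphic in $t$. The quotient $X_t$ is a $\bP^1\times\bP^1$-bundle over $\bC^r/\Gamma$. The bundle $\cO(1,1)$ descends to a line bundle $L_t$, and the sections of $L_t^k$ are the invariant $f$.

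We give $L_t$ the metric $|f|^2e^{-\phi}$, where
\[
\phi=\pi|z|^2+\log\big(1+|y-t\cdot\bar z|^2\big)+\log\Big(1+|w|^2\exp\big(\pi\textstyle\sum_jj|z_j|^2\big)\Big).
\]
This metric is invariant, and it is smooth also where $y$ or $w$ is infinite. For $t=0$ the three terms are plurisubharmonic, and they are strictly so in the directions of $z$, $y$ and $w$ respectively. The same holds in the charts at infinity. So the metric has positive curvature on $X_0$, and by compactness on $X_t$ for small $t$. Let $\T$ be a ball of such $t$ on which no coordinate $t_j$ vanishes.

Grade the direct image of $L_t^k$ on $\bC^r/\Gamma$ by the degree $l$ in $w$, and filter it by the degree in $y$. The quotients are line bundles of multidegree $(k+jl)_{j=1}^r$ with $0\leq l\leq k$. They are ample, so they have no higher cohomology. Hence $h^0(L_t^k)$ is independent of $t$ for all $k\geq1$.

To make the first Betti number vanish, let $S$ be the K3 double cover of an Enriques surface, and let $L_S$ be the pullback to $S$ of a positive Hermitian line bundle. The involution $(z,y,w)\mapsto(-z,-y,w)$ conjugates $\gamma_\lambda$ to $\gamma_{-\lambda}$ and preserves $\phi$. Together with the covering involution of $S$, it acts freely on $X_t\times S$. Put
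\[
M_t=(X_t\times S)/\Z_2,\qquad\cL_t=(L_t\boxtimes L_S)/\Z_2 .
\]
The involution acts by $-1$ on $H^1(X_t\times S,\bR)=H^1(\bC^r/\Gamma,\bR)$, so $b_1(M_t)=0$. By Lemma \ref{lem:moser}, we have a smooth family of K\"ahler structures on a fixed prequantized manifold $M$. The quantum spaces are the invariants of an involution of a vector bundle over $\T$, so every $k\geq1$ is admissible.

Write $\eta=w\partial_w$. The operators $\partial_y$, $y\partial_y$ and $\eta$ come from the action of $GL_2\times GL_2$, so they are holomorphic differential operators on $\cO(k,k)$ over all of $\widetilde X$. By the chain rule, conjugation $P\mapsto\gamma_\lambda^{-1}P\gamma_\lambda$ fixes $\partial_y$ and $\eta$, and acts on the other generators by
\begin{equation}\label{eq:conj}
\begin{aligned}
z_j&\mapsto z_j-\lambda_j,&\qquad \partial_{z_j}&\mapsto\partial_{z_j}-\pi\bar\lambda_j(k+j\eta),\\
y&\mapsto y-t\cdot\bar\lambda,&\partial_{t_j}&\mapsto\partial_{t_j}+\bar\lambda_j\partial_y .
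\end{aligned}
\end{equation}
For $1\leq i,j\leq r$, let $q_i$ be the polynomial of degree $r-1$ with $q_i(-k/j)=\delta_{ij}$ for all $j$. Then
\begin{equation}\label{eq:v}
v_{ij}(x)=\frac{\delta_{ij}-q_i(x)}{\pi(k+jx)}
\end{equation}
is a polynomial of degree $r-2$. From here on we write out all sums.

\begin{proposition}\label{prop:heat}
The operators
\[
D_i=t_i\partial_{t_i}+q_i(\eta)\,y\partial_y+\sum_{j=1}^rt_j\,v_{ij}(\eta)\,\partial_y\partial_{z_j},\qquad i=1,\dots,r,
\]
commute with $\Gamma$, with the involution and with each other.
\end{proposition}

\begin{proof}
By \eqref{eq:conj} and \eqref{eq:v},
\[
\gamma_\lambda^{-1}D_i\gamma_\lambda-D_i=\sum_jt_j\bar\lambda_j\big(\delta_{ij}-q_i(\eta)-\pi(k+j\eta)v_{ij}(\eta)\big)\partial_y=0 .
\]
Each term of $D_i$ is even under $(z,y)\mapsto(-z,-y)$. Finally, the relation $[y\partial_y,\partial_y]=-\partial_y$ gives
\[
[D_i,D_l]=\sum_jt_j\big((\delta_{ij}-q_i)v_{lj}-(\delta_{lj}-q_l)v_{ij}\big)(\eta)\,\partial_y\partial_{z_j},
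\]
and each summand vanishes by \eqref{eq:v}.
\end{proof}

The next proposition shows that the interpolation used here is forced. For a real tangent vector $V$ of $\T$ we write $V=\sum_j(\tau_j\partial_{t_j}+\bar\tau_j\partial_{\bar t_j})$.

\begin{proposition}\label{prop:interp}
Suppose that $\ord_k(V)\leq p$, where $1\leq p\leq j_k$. Then there is a polynomial $q$ of degree at most $p-1$ with $q(-k/j)=\tau_j/t_j$ for $j=1,\dots,r$.
\end{proposition}

\begin{proof}
Let $u$ be a solution of \eqref{eq:H} of order at most $p$, and pull $\nabla^T_V+u$ back to $\T\times\widetilde X\times S$. Along the fibre over $t$ it has the form $V+U$, where $V$ is the derivative in the product coordinates and $U$ is an operator of order at most $p$ on $\widetilde X\times S$. This derivative preserves fibrewise holomorphic sections. Hence $Us$ is holomorphic for the pullback $s$ of every element of $H^{(k)}_t$. These pullbacks generate the $p$-jets on a dense set, so $P=U^h$ is a holomorphic differential operator, as in Lemma \ref{lem:locality}. Since $V+U$ is $\Gamma$-invariant, \eqref{eq:conj} gives
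\begin{equation}\label{eq:cocycle}
\gamma_\lambda^{-1}P\gamma_\lambda=P-(\tau\cdot\bar\lambda)\,\partial_y,\qquad\lambda\in\Gamma .
\end{equation}

We make two reductions, both of which preserve \eqref{eq:cocycle}. First, choose holomorphic coordinates and a frame of $L_S$ near a point of $S$, discard the terms of $P$ with a derivative along $S$, and evaluate the other coefficients at that point. Now $P$ is an operator on $\widetilde X$. Second, average $P$ over the rotations of $w$, which commute with $\Gamma$ and with $\partial_y$. After this,
\[
P=\sum_{|I|+b+c\leq p}a_{Ibc}(z,y)\,\partial_z^I\partial_y^b\eta^c .
\]
The coefficients are entire, and they are polynomials of bounded degree in $y$ because $P$ is regular at $y=\infty$.

Collect the terms with $b=1$ in the function
\[
Q(z,y,\xi,x)=\sum_{I,c}a_{I1c}(z,y)\,\xi^Ix^c,
\]
which has degree at most $p-1$ in $(\xi,x)$. The operator $\eta$ commutes with $z_j$, $y$, $\partial_{z_j}$ and $\partial_y$. So the substitutions \eqref{eq:conj} require no reordering in the expression for $P$. Equation \eqref{eq:cocycle}, with $-\lambda$ in place of $\lambda$, thus gives
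\begin{equation}\label{eq:Q}
Q\big(z+\lambda,\ y+t\cdot\bar\lambda,\ (\xi_j+\pi\bar\lambda_j(k+jx))_j,\ x\big)=Q(z,y,\xi,x)+\tau\cdot\bar\lambda .
\end{equation}
Letting $z$ range over a fundamental domain, we see from \eqref{eq:Q} that the coefficients of $Q$, as a polynomial in $(y,\xi,x)$, have polynomial growth on $\bC^r$. By Liouville's theorem, $Q$ is a polynomial in all its variables.

The set $\{(\lambda,\bar\lambda):\lambda\in\Gamma\}$ is Zariski dense in $\bC^{2r}$. So \eqref{eq:Q} holds with $\lambda$ and $\bar\lambda$ as independent variables. Differentiating with respect to $\bar\lambda_j$ at the origin gives
\[
t_j\,\partial_yQ+\pi(k+jx)\,\partial_{\xi_j}Q=\tau_j .
\]
Setting $x=-k/j$, we find that $q(x)=\partial_yQ(0,0,0,x)$ has the required values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Proposition \ref{prop:heat}, the formula
\[
\HC_V=\sum_i\Big(\frac{\tau_i}{t_i}D_i+\bar\tau_i\partial_{\bar t_i}\Big)
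\]
descends to the family $(M_t,\cL_t^k)$ and defines a connection. It preserves fibrewise holomorphic sections, and by the comment after Lemma \ref{lem:moser} it has order at most $r$. The $D_i$ commute with each other. They also commute with the $\partial_{\bar t_j}$, as their coefficients are holomorphic. So $\HC$ is flat, which proves (1).

For (2), let $k\geq rk_0$, so that $j_k\geq r$ by Lemma \ref{lem:k0}. At any $t\in\T$, take the vector $V$ with $\tau=(t_1,0,\dots,0)$. If $\ord_k(V)\leq r-1$, then Proposition \ref{prop:interp} gives a polynomial of degree at most $r-2$ that equals $1$ at $-k$ and vanishes at the $r-1$ points $-k/2,\dots,-k/r$. This is impossible, so $\ord_k(V)=r$.
\end{proof}

\end{document}
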